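\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\bS{\mathbb S}
\def\U{\mathrm U}
\def\O{\mathrm O}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cD{\mathcal D}
\def\cP{\mathcal P}
\def\cAL{\mathcal{AL}}
\def\Symm{\mathrm{Symm}}
\def\la{\langle}
\def\ra{\rangle}
\def\wh{\widehat}
\def\ov{\overline}
\def\sm{\smallskip}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[The image of the Lagrangian Radon transform]
{The image of the Lagrangian Radon transform and global solutions of the determinantal system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the image of the operator of integration over affine Lagrangian subspaces of $\R^{2n}$, $n\ge2$, on all distributions for which the integrals converge in the improper sense. It consists of the solutions of the determinantal system that vanish at infinity, and one scalar equation can replace the system. We also find the image for every power rate of decay, and all global solutions of arbitrary growth. For $n\ge3$ each solution is a Radon transform on every bounded set. For $n=2$ there are extraneous solutions, which we list.
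\end{abstract}

\maketitle

\section{Introduction}

In the tomographic approach to quantum mechanics, a state is recorded through the integrals of its Wigner function over Lagrangian subspaces of phase space; see \cite{MMN}, \cite{dG}. The result is a family of probability distributions, one for each Lagrangian direction. With more than one degree of freedom these data are redundant, since they depend on more variables than the Wigner function does. One therefore has to know which families come from a function on phase space.

Marmo, Michor and Neretin \cite{MMN} answered this question for smooth, rapidly decreasing data: the condition is a system of differential equations. They also noticed that the system has other solutions. A probability distribution, however, need not be smooth or rapidly decreasing.

This paper answers the question without assumptions of smoothness or decay, and determines what the other global solutions are. Positivity of the reconstructed density operator is a separate matter, which we do not discuss.

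\section{Introducing the results}

\subsection*{The determinantal system}
Let $\cAL$ be the manifold of affine Lagrangian subspaces of $\R^{2n}$, and let $\cR f(L)$ be the integral of $f$ over $L\in\cAL$. {\it Throughout the paper $n\ge2$.} A generic $L$ is given by $x=Ty+\tau$, with $T=(t_{ab})$ symmetric. Put $\partial_a=\partial/\partial\tau_a$ and $\partial_{ab}=(1+\delta_{ab})\,\partial/\partial t_{ab}$. The {\it determinantal system} consists of all $3\times3$ minors of
\begin{equation}\label{eq:matrix}
\begin{pmatrix}
\partial_{11}&\dots&\partial_{1n}&\partial_1\\
\vdots&\ddots&\vdots&\vdots\\
\partial_{n1}&\dots&\partial_{nn}&\partial_n\\
\partial_1&\dots&\partial_n&0
\end{pmatrix}.
\end{equation}
These minors annihilate $\int f(Ty+\tau,y)\,dy$ for Schwartz $f$ (Grinberg \cite{Gri}; see \cite[Theorem 4.6]{MMN}). Theorem 4.9 of \cite{MMN} says that $\cR$ maps the Schwartz space of $\R^{2n}$ onto the solutions in the Schwartz space of $\cAL$. We know of no stronger description of the image; the recent paper \cite{dG} deals with inversion.

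\subsection*{The image}
We strengthen this theorem as follows, without using it in the proofs.
\begin{itemize}
\item Smoothness and rapid decay are replaced by a necessary and sufficient condition. A distribution on $\cAL$ is a Radon transform if and only if it is a solution and its dilations tend to zero (Theorem \ref{th:image}).
\item In this statement one scalar equation of order at most four can replace the system.
\item The theorem holds for each rate of decay separately. For every $\sigma>0$, decay of order $\sigma$ on $\cAL$ corresponds exactly to decay of order $n+\sigma$ on $\R^{2n}$ (Theorem \ref{th:decay}).
\item For bounded data tending to zero, no matching condition at $T=\infty$ is needed (Theorem \ref{th:chart}).
\end{itemize}

\subsection*{Solutions of arbitrary growth}
Some solutions that are not Radon transforms were found in \cite[Proposition 6.4]{MMN}. We describe all solutions on $\cAL$. For $n\ge3$ they are exactly the superpositions of plane waves, and each of them agrees with a Radon transform on any bounded set (Theorem \ref{th:global}). For $n=2$ this is false, and Theorem \ref{th:extraneous} gives the complementary space. Solutions on the double covering of $\cAL$ are not considered here.

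\subsection*{Related work}
For the transform over all planes of a given dimension, the Schwartz range theorem goes back to \cite{John}, \cite{GGG}; see also \cite{Gon91}. Gonzalez \cite{Gon90} reduced that system to one equation. Finite rates of decay were studied for hyperplanes in \cite{MS}, \cite{Kat}, where moment conditions appear. Sobolev spaces are treated for lines in \cite{KS}, and distributions in \cite{PU}. Gonzalez and Kakehi \cite{GK} characterized the range of dual transforms between affine Grassmannians, with no growth condition. Theorem \ref{th:global} is in the same spirit.

The use of the fiber-wise Fourier transform in Lemma \ref{l:fibers} and in the proof of Theorem \ref{th:chart} follows \cite[Section 5]{MMN}. The degree zero case of Lemma \ref{l:signatures} belongs to the known theory of degenerate principal series, cf.\ \cite{KR}; we give a direct computation.

\subsection*{Notation}
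\begin{itemize}
\item $V=\C^n$ is identified with $\R^{2n}$ by $z=y+ix$, and $z\cdot z'$ is the real inner product.
\item $K=\U(n)$. Compact groups and the unit spheres $\bS^{m-1}$ carry their invariant probability measures.
\item $E_{ab}$ are the matrix units, and $\Symm(n)$ is the space of real symmetric matrices.
\item $\wh f(\xi)=\int f(z)e^{-i\xi\cdot z}dz$, and $\la\cdot,\cdot\ra$ is the bilinear pairing of distributions with test functions.
\item A {\it cutoff} is a function $\chi\in C_c^\infty$ equal to $1$ near the origin. We put $\chi_t=\chi(\cdot/t)$.
\end{itemize}

\section{The affine Lagrangian Grassmannian}

\subsection*{Coordinates}
Every $L\in\cAL$ has the form $k(\R^n+i\tau)$ with $k\in K$, $\tau\in\R^n$, and $|\tau|$ is its distance from the origin. So functions and distributions on $\cAL$ are those on $K\times\R^n$ that satisfy
$$F(kr,\tau)=F(k,r\tau),\qquad r\in\O(n).$$
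We use the measure $dk\,d\tau$. The group $K$ acts by left shifts, and $z\in V$ acts by the translation
$$F_z(k,\tau)=F(k,\tau+\Im k^{-1}z).$$
We write $\nabla_v$ for the derivative along the translation $v$, both on $\cAL$ and on $V$. Let $X_{ab}$ be the left-invariant vector field on $K$ generated by $i(E_{ab}+E_{ba})$.

Each $k\in K$ gives a {\it flat chart}, in which $(T,\tau)\in\Symm(n)\times\R^n$ is the subspace $k\{y+i(Ty+\tau):y\in\R^n\}$. In this chart we represent $F$ by
\begin{equation}\label{eq:flat}
F^{[k]}(T,\tau)=\det(1+T^2)^{-1/2}\,F\bigl(k(1+iT)(1+T^2)^{-1/2},\,(1+T^2)^{-1/2}\tau\bigr).
\end{equation}

\subsection*{Signatures}
Let $(\rho_\mu,W_\mu)$ be the irreducible representation of $K$ with signature $\mu_1\ge\dots\ge\mu_n$. A distribution on $\cAL$ {\it has signature $\mu$} if it is a sum of expressions
\begin{equation}\label{eq:Q}
\lambda\bigl(\rho_\mu(k)Q(\tau)\bigr),\qquad \lambda\in W_\mu^*,\quad Q(r\tau)=\rho_\mu(r)Q(\tau)\ \text{ for }r\in\O(n).
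\end{equation}
The projection $\Pi_\mu$ onto such distributions is an average of shifts by $K$. The series $F=\sum\Pi_\mu F$ and all its subseries converge in $\cD'$, and in $C^\infty$ if $F$ is smooth. Averaging the translates $F_z$ with a radial mollifier is a convolution in $\tau$. It commutes with $\Pi_\mu$ and makes $\Pi_\mu F$ smooth. We call this approximation of $F$ by smooth functions {\it regularization}.

The space $L^2(\bS^{2n-1})$ is the sum of the irreducible spaces $H^{p,q}$ of spherical harmonics. The space $H^{p,q}$ contains $\omega_1^p\,\ov\omega_n^{\,q}$ and has signature
$$(p,0,\dots,0,-q),\qquad p,q\ge0.$$
We call these signatures {\it admissible}. For $n=2$ this means $\mu_1\mu_2\le0$.

\subsection*{Behavior at infinity}
Let $\cS_\sigma(\R^m)$ be the Fr\'echet space of smooth $w$ with
$$|\partial^\alpha w(x)|\le C_\alpha(1+|x|)^{-\sigma-|\alpha|}\quad\text{for all }\alpha.$$
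The space $\cS_\sigma(\cAL)$ is defined by the same estimates in $\tau$, for the function and all its derivatives in $k$. In both cases the intersection over $\sigma$ is the Schwartz space $\cS$. A smooth function $u$ on $\R^m\setminus0$ {\it has type $s$} if $|\partial^\alpha u(\xi)|\le C_{\alpha,N}|\xi|^{s-|\alpha|}(1+|\xi|)^{-N}$ for all $\alpha,N$. The next two lemmas are standard; cf.\ \cite{Mey} for the second.

\begin{lemma}\label{l:symbols}
Let $\sigma>0$.

{\rm a)} A function of type $\sigma-m$ is the Fourier transform of an element of $\cS_\sigma(\R^m)$.

{\rm b)} If $\sigma<m$, the Fourier transform of an element of $\cS_\sigma(\R^m)$ is an integrable function of type $\sigma-m$.

Both maps are continuous, and $k\in K$ is allowed as a parameter.
\end{lemma}

{\sc Proof.} A dyadic partition of unity writes the given function as $\sum_{j\ge0}2^{j(m-\sigma)}u_j(2^j\xi)$ in a), and as $\sum_{j\ge0}2^{-j\sigma}w_j(2^{-j}x)$ in b), with $u_j$, $w_j$ bounded in $\cS$. The Fourier transform interchanges series of these two forms. Summing geometric series, we see that the second form lies in $\cS_\sigma$ when $\sigma>0$, and that the first has type $\sigma-m$ when $\sigma<m$. \hfill$\square$

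\sm

Define dilations on $\cAL$ and on $V$ by
$$\Theta_tF(k,\tau)=F(k,t\tau),\qquad \Theta_tf(z)=t^nf(tz).$$
In both cases $\la G,w\ra=\la\Theta_tG,t^nw(t\,\cdot)\ra$. A distribution $F$ on $\cAL$ {\it vanishes at infinity} if $\Theta_tF\to0$ in $\cD'(\cAL)$ as $t\to\infty$. Examples are finite measures, elements of $L^p(\cAL)$ with $1\le p<\infty$, and bounded functions tending to $0$ as $\tau\to\infty$.

\begin{lemma}\label{l:pairing}
Let $G$ be a distribution on $\cAL$ or on $V$ such that $\Theta_tG\to0$ in $\cD'$. On $V$ it is enough to assume this on $V\setminus0$. Let $\sigma>n$. Then $\la G,w\ra=\lim_{s\to\infty}\la G,\chi_sw\ra$ is a continuous functional on $\cS_\sigma$, and $\la\Theta_tG,w\ra\to0$ uniformly on bounded subsets of $\cS_\sigma$.
\end{lemma}

{\sc Proof.} On $\cAL$ we use cutoffs depending on $|\tau|$. By the Banach--Steinhaus theorem, the assumed convergence is uniform on bounded sets of test functions. Put $\zeta=\chi-\chi_{1/2}$. For $w$ in a bounded subset of $\cS_\sigma$ and $2^jt\ge1$,
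$$|\la\Theta_tG,\zeta_{2^j}w\ra|=2^{jn}|\la\Theta_{2^jt}G,\zeta\, w(2^j\cdot)\ra|\le\min(2^{jn},2^{j(n-\sigma)})\,\varepsilon(2^jt),$$
where $\varepsilon$ is bounded on $[1,\infty)$ and tends to $0$. The sum over these $j$ converges, and it tends to $0$ as $t\to\infty$. If $j_0$ is the least such $j$, the remaining piece $\chi_{2^{j_0-1}}w$ contributes $O(t^{-n})$ by the same rescaling. Finally, $\chi_sw\to w$ in $\cS_{\sigma'}$ for $n<\sigma'<\sigma$ and any cutoff. \hfill$\square$

\section{Radon transform. Determinantal system}

\subsection*{The transform}
For $f\in\cS(V)$ put
\begin{equation}\label{eq:R}
\cR f(k,\tau)=\int_{\R^n}f\bigl(k(y+i\tau)\bigr)\,dy.
\end{equation}
Then $(\cR f)^{[k]}(T,\tau)=\int f(k(y+i(Ty+\tau)))\,dy$; for $k=1$ this is the function $\cR_{flat}f$ of \cite{MMN}. The transposed operator is
$$\cR^*\phi(z)=\int_K\phi(k,\Im k^{-1}z)\,dk,$$
and it defines $\cR$ on compactly supported distributions.

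A distribution $f\in\cD'(V)$ is {\it Radon integrable} if $\cR(\chi_tf)$ converges in $\cD'(\cAL)$ as $t\to\infty$, to the same limit for every cutoff $\chi$. We denote the limit by $\cR f$. Thus we ask only that \eqref{eq:R} converge weakly as an improper integral. Since $\cR^*\phi=O(|z|^{-n})$ by Lemma \ref{l:dual} below, this holds whenever $\int|f|(1+|z|)^{-n}dz<\infty$, and then $\cR f$ is given by \eqref{eq:R}.

\subsection*{The equations}
A distribution $F$ on $\cAL$ is a {\it solution} if the $3\times3$ minors of \eqref{eq:matrix} annihilate $F^{[k]}$ for every $k$. By \cite[Theorem 4.11]{MMN}, a change of chart takes smooth local solutions to local solutions. So for smooth $F$ one chart is enough. Put
\begin{gather*}
J^{bc}_{b'c'}=X_{bb'}\partial_c\partial_{c'}-X_{bc'}\partial_c\partial_{b'}-X_{cb'}\partial_b\partial_{c'}+X_{cc'}\partial_b\partial_{b'},\\
\Omega=\sum\delta^{bc}_{b'c'}X_{bb'}\partial_c\partial_{c'}+\sum\delta^{abc}_{a'b'c'}X_{aa'}X_{bb'}\partial_c\partial_{c'}.
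\end{gather*}
Here $\delta$ is the generalized Kronecker symbol, and the sums are over all indices. The operator $\Omega$ is $\O(n)$-invariant, so it acts on $\cAL$. For $n=2$ the second sum is zero.

\begin{lemma}\label{l:basic}
{\rm a)} The solutions form a closed subspace of $\cD'(\cAL)$, invariant under $K$, translations and dilations. It contains $\cR f$ for every Radon integrable $f$.

{\rm b)} Every solution satisfies $J^{bc}_{b'c'}F=0$ and $\Omega F=0$.

{\rm c)} If $n=2$, a smooth $F$ with $J^{12}_{12}F=0$ is a solution.
\end{lemma}

{\sc Proof.} a) The group $K$ permutes the charts. In a chart, translations and dilations are the maps $\tau\mapsto\tau+x-Ty$ and $\tau\mapsto t\tau$. They change \eqref{eq:matrix} by row and column operations. Any $\cR f$ is a limit of transforms of functions from $C_c^\infty(V)$, and those are solutions.

b) By regularization we may take $F$ smooth. By \eqref{eq:flat}, $F^{[k]}(T,\tau)=F(ke^{iT},\tau)+O(|T|^2)$. So at $T=0$ the minor with rows $b,c,n+1$ and columns $b',c',n+1$ gives $-J^{bc}_{b'c'}F(k,\tau)$. By antisymmetry, $\Omega$ is a linear combination of the operators $J^{bc}_{b'c'}$ and $X_{aa'}J^{bc}_{b'c'}$.

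c) There is only one minor, and it is homogeneous of order $3$. Given $L\in\cAL$, choose a chart in which $L$ has $T=0$. In this chart the cubic Taylor polynomial of $F$ at $L$ is a solution. Hence in any chart containing $L$ the $3$-jet of $F$ at $L$ is the jet of a solution, and the equation holds at $L$. \hfill$\square$

\subsection*{The image}

\begin{theorem}\label{th:image}
For $F\in\cD'(\cAL)$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $F=\cR f$ for a Radon integrable distribution $f$;
\item[(b)] $F$ is a solution and vanishes at infinity;
\item[(c)] $\Omega F=0$ and $F$ vanishes at infinity.
\end{itemize}
The distribution $f$ is unique, and it is given by \eqref{eq:inverse}.
\end{theorem}

\begin{theorem}\label{th:decay}
For every $\sigma>0$ the operator $\cR$ is a bijection from $\cS_{n+\sigma}(V)$ onto $\{F\in\cS_\sigma(\cAL):\Omega F=0\}$.
\end{theorem}

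Intersecting over all $\sigma$ gives the theorem of \cite{MMN}. The statement fails for $\sigma=0$: the constant $1$ is a solution by Lemma \ref{l:waves}, and it does not vanish at infinity.

\begin{corollary}\label{cor:support}
If $f$ is Radon integrable and $\cR f=0$ for $|\tau|>r$, then $f=0$ for $|z|>r$.
\end{corollary}

\begin{theorem}\label{th:chart}
Let $G$ be a measurable function on $\Symm(n)\times\R^n$ that satisfies the determinantal system in the weak sense. Assume that
$$|G(T,\tau)|\le C\det(1+T^2)^{-1/2},\qquad \lim_{\tau\to\infty}G(T,\tau)=0\ \text{ for almost all }T.$$
Then the bounded function $F$ on $\cAL$ with $F^{[1]}=G$ is the transform of a Radon integrable distribution.
\end{theorem}

These statements are proved in Sections \ref{s:image} and \ref{s:decay}.

\subsection*{Global solutions}
Let $h$ be a distribution on the manifold of hyperplanes $\{z:\omega\cdot z=s\}$, that is, a distribution on $\bS^{2n-1}\times\R$ with $h(-\omega,-s)=h(\omega,s)$. Its average over the hyperplanes containing a Lagrangian subspace is
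$$\cP h(k,\tau)=\int_{\bS^{n-1}}h(ik\theta,\theta\cdot\tau)\,d\theta.$$
This is a pullback by a submersion followed by integration over a compact fiber. So $\cP$ is continuous on $C^\infty$ and on $\cD'$.

\begin{theorem}\label{th:global}
For $F\in\cD'(\cAL)$ the following conditions are equivalent:
\begin{itemize}
\item[(a)] $F$ is a solution, and in the case $n=2$ also $\Pi_\mu F=0$ whenever $\mu_1\mu_2>0$;
\item[(b)] $F=\cP h$ for some $h$;
\item[(c)] for every $r$ there is a Radon integrable $f$ with $F=\cR f$ on the set $|\tau|<r$;
\item[(d)] $F$ lies in the closure of $\cR\,C_c^\infty(V)$ in $\cD'(\cAL)$.
\end{itemize}
If $F$ is smooth, one can take $h$ smooth in {\rm(b)} and $f\in\cS(V)$ in {\rm(c)}.
\end{theorem}

\begin{theorem}\label{th:extraneous}
Let $n=2$. The space of solutions is the direct sum of the image of $\cP$ and the closed span of the solutions with signatures $\mu$, $\mu_1\mu_2>0$. For such $\mu$ put $m=\mu_1-\mu_2$. Every solution of signature $\mu$ is a polynomial in $\tau$. Those homogeneous of degree $j$ form one irreducible $K$-module if
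\begin{itemize}
\item $1\le j\le m$ and $j\equiv m\pmod 2$, or
\item $j=0$ and $\mu_1,\mu_2$ are even.
\end{itemize}
In all other degrees there are none.
\end{theorem}

For example, when $n=2$ the bounded function $(\det k)^2$ is a solution that is not a limit of Radon transforms. These two theorems are proved in Section \ref{s:global}.

\section{Image of the transform. Proof of Theorem \ref{th:image}}\label{s:image}

\subsection*{Fiber-wise Fourier transform}
Write $\wh F(k,\eta)$ for the Fourier transform in $\tau$. Then
\begin{equation}\label{eq:slice}
\wh{\cR f}(k,\eta)=\wh f(ik\eta),\qquad f\in\cS(V).
\end{equation}
By $\O(n)$-equivariance, the restriction of $\wh F$ to $\eta\ne0$ amounts to a distribution $\wh F(k,re_n)$ on $K\times\R_+$. The fibers of the map $(k,r)\mapsto\xi=rike_n$ are the cosets of $\U(n-1)$.

\begin{lemma}\label{l:fibers}
If $F$ is tempered and $\Omega F=0$, then $\wh F(k,re_n)$ is invariant under right shifts of $k$ by $\U(n-1)$.
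\end{lemma}

{\sc Proof.} Put $Z=\sum_{a<n}X_{aa}$ and $C=\sum_{a,b<n}X_{ab}^2$. At $\eta=re_n$ the operator $\Omega$ becomes $-r^2(Z+Z^2-C)$. So $w=\wh F(k,re_n)$ satisfies $(Z+Z^2-C)w=0$. Mollifying in $r$, and on the left in $k$, we may assume $w$ smooth. In $L^2(K)$ the operator $Z$ is skew-symmetric and commutes with the symmetric operator $Z^2-C$. Hence
$$\|Zw\|^2+\|(Z^2-C)w\|^2=0.$$
Thus $Cw=0$, and so $X_{ab}w=0$ for $a,b<n$. These fields generate the Lie algebra of $\U(n-1)$. \hfill$\square$

\subsection*{The dual transform}
For $\phi\in\cS(\cAL)$ define
$$M\wh\phi(rike_n)=\int_{\U(n-1)}\wh\phi(ku,re_n)\,du.$$
The function $M\wh\phi(r\omega)$ is smooth in $(r,\omega)\in[0,\infty)\times\bS^{2n-1}$ and rapidly decreasing in $r$. Fourier inversion in $\tau$ and polar coordinates give
\begin{equation}\label{eq:dual}
\wh{\cR^*\phi}(\xi)=c_n|\xi|^{-n}M\wh\phi(\xi),\qquad c_n=(2\pi)^n\frac{\operatorname{area}\bS^{n-1}}{\operatorname{area}\bS^{2n-1}}.
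\end{equation}
Define $A=c_n^{-1}\cR(-\Delta)^{n/2}$, that is,
$$\wh{Ag}(k,\eta)=c_n^{-1}|\eta|^n\,\wh g(ik\eta).$$
By Lemma \ref{l:symbols}, $A:\cS(V)\to\cS_{2n}(\cAL)$ is continuous. Both $A$ and $\cR^*$ commute with $K$, with translations, and with the substitution $w\mapsto w(\cdot/t)$. If $\wh g\in C_c^\infty(V\setminus0)$, then $Ag\in\cS(\cAL)$ and $\cR^*Ag=g$.

\begin{lemma}\label{l:dual}
The map $\cR^*:\cS(\cAL)\to\cS_n(V)$ is continuous. Moreover,
$$\cR^*\phi=(1-\chi)g_\infty+g_1,$$
where $g_1\in\cS_{n+1}(V)$, and $g_\infty$ is smooth on $V\setminus0$ and homogeneous of degree $-n$. If $\int\phi(k,\tau)\,d\tau=1$ for all $k$, then $g_\infty$ is a nonzero multiple of $|z|^{-n}$.
\end{lemma}

{\sc Proof.} The function \eqref{eq:dual} has type $-n$, so Lemma \ref{l:symbols} gives the first claim. Let $m_0(\omega)$ be the value of $M\wh\phi(r\omega)$ at $r=0$. Define $g_\infty$ by $\wh g_\infty=c_n|\xi|^{-n}m_0(\xi/|\xi|)$. It is homogeneous and smooth off $0$ by \cite[Theorems 7.1.16, 7.1.18]{Hor}. Then
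$$\wh g_1=c_n|\xi|^{-n}(M\wh\phi-m_0)+\wh{\chi g_\infty}.$$
Near $0$ this satisfies the estimates of type $1-n$. At infinity it decreases rapidly with all derivatives, because $g_1\in\cS_n(V)$. So $g_1\in\cS_{n+1}(V)$. In the last claim $m_0=1$. \hfill$\square$

\subsection*{Sufficiency}
Lemma \ref{l:basic} gives (b)$\Rightarrow$(c). Assume (c). By Lemma \ref{l:pairing} we can define $f\in\cS'(V)$ by
\begin{equation}\label{eq:inverse}
\la f,g\ra=\la F,Ag\ra.
\end{equation}
Since $\la\Theta_tf,g\ra=\la\Theta_tF,Ag\ra$, we have $\Theta_tf\to0$ uniformly on bounded subsets of $\cS(V)$.

Suppose that $\phi\in\cS(\cAL)$ and that $\wh\phi$ vanishes near $\eta=0$. Then $\cR^*\phi\in\cS(V)$, and the Fourier transform of $A\cR^*\phi$ is the average of $\wh\phi$ over $\U(n-1)$. By Lemma \ref{l:fibers},
\begin{equation}\label{eq:high}
\la F,\phi\ra=\la F,A\cR^*\phi\ra=\la f,\cR^*\phi\ra.
\end{equation}

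Now let $\phi\in C_c^\infty(\cAL)$ and $g=\cR^*\phi$. Take a radial cutoff $\beta$ and write $\phi=\phi'_t+\phi''_t$, where $\wh{\phi'_t}=\beta(t\eta)\wh\phi$. The functions $t^n\phi_t'(k,t\tau)$ have Fourier transforms $\beta(\eta)\wh\phi(k,\eta/t)$, so they are bounded in $\cS(\cAL)$ for $t\ge1$. Hence $\la F,\phi'_t\ra\to0$.

Let $\beta(D)$ be the Fourier multiplier $\beta(|\xi|)$ on $V$. Applying \eqref{eq:high} to $\phi_t''$ and rescaling, we get
\begin{gather*}
\la F,\phi''_t\ra-\la f,\chi_tg\ra=\la\Theta_tf,w_t\ra,\\
w_t=(1-\beta(D))\bigl[(1-\chi)\Theta_tg\bigr]-\beta(D)\bigl[\chi\,\Theta_tg\bigr].
\end{gather*}
We have $|\partial^\alpha\Theta_tg|\le C_\alpha|z|^{-n-|\alpha|}$ uniformly in $t$. So the first bracket is bounded in $\cS_n(V)$, and the second is bounded in $L^1$ with fixed compact support. By Lemma \ref{l:symbols}b, $w_t$ is bounded in $\cS(V)$, and therefore $\la\Theta_tf,w_t\ra\to0$. Thus $\la\cR(\chi_tf),\phi\ra=\la f,\chi_tg\ra\to\la F,\phi\ra$, which is (a).

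\subsection*{Necessity}
Assume (a). Then $F$ is a solution by Lemma \ref{l:basic}.

We first show that $\Theta_tf\to0$. Take $\phi\in C_c^\infty(\cAL)$ with $\int\phi\,d\tau=1$, and put $g=\cR^*\phi$. For $\zeta\in C_c^\infty(V\setminus0)$ the cutoffs $\chi+\zeta$ and $\chi$ give the same limit. Hence
$$\la\Theta_tf,\zeta\,\Theta_tg\ra=\la f,\zeta_tg\ra\to0.$$
So $(\Theta_tg)(\Theta_tf)\to0$ in $\cD'(V\setminus0)$. By Lemma \ref{l:dual}, $\Theta_tg$ tends in $C^\infty(V\setminus0)$ to a function without zeros. Hence $\Theta_tf\to0$ on $V\setminus0$, and Lemma \ref{l:pairing} applies to $f$.

Now let $\phi\in C_c^\infty(\cAL)$ be arbitrary, and decompose $g=\cR^*\phi$ as in Lemma \ref{l:dual}. Then
$$\la\Theta_tF,\phi\ra=\lim_{s\to\infty}\la f,\chi_s\Theta_{1/t}g\ra=I(t)+\la\Theta_tf,g_1\ra,$$
where
$$I(t)=\lim_{s\to\infty}\la f,\chi_s(1-\chi_t)g_\infty\ra.$$
This limit exists because the other two do. The term $\la\Theta_tf,g_1\ra$ tends to $0$ by Lemma \ref{l:pairing}. For large $t$,
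$$I(1)-I(t)=\la f,(\chi_t-\chi)g_\infty\ra=\la f,\chi_t(1-\chi)g_\infty\ra,$$
and this tends to $I(1)$. So $I(t)\to0$, and (b) holds.

\subsection*{Uniqueness}
Let $\cR f=0$. For $\phi\in C_c^\infty(\cAL)$ we have $\cR^*\nabla_v\phi=\nabla_v\cR^*\phi\in\cS_{n+1}(V)$, so $\la f,\nabla_v\cR^*\phi\ra=0$. By Lemmas \ref{l:pairing} and \ref{l:dual} this extends to all $\phi\in\cS(\cAL)$. Taking $\phi=Ag$ with $\wh g\in C_c^\infty(V\setminus0)$, we get $\la f,\nabla_vg\ra=0$ for all $v$. So $\wh f$ is supported at $0$, and $f$ is a polynomial. Since $\Theta_tf\to0$, it is zero. \hfill$\square$

\section{Rates of decay. Data in one chart}\label{s:decay}

\subsection*{Proof of Theorem \ref{th:decay}}
Let $f\in\cS_{n+\sigma}(V)$. Under the integral \eqref{eq:R}, derivatives in $k$ act on $f$ as linear vector fields, which preserve $\cS_{n+\sigma}$. Each derivative in $\tau$ improves the decay by one. So $\cR f\in\cS_\sigma(\cAL)$.

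Conversely, let $F\in\cS_\sigma(\cAL)$ and $\Omega F=0$. By Theorem \ref{th:image}, $F=\cR f$ for a unique $f$. We prove $f\in\cS_{n+\sigma}$ by induction on the integer part of $\sigma$.

Suppose first that $\sigma<n$. Then $\wh F$ and its derivatives in $k$ have type $\sigma-n$. By Lemma \ref{l:fibers}, $\wh F(k,\eta)=u(ik\eta)$ for a function $u$ on $V\setminus0$. Angular derivatives of $u$ are derivatives of $\wh F$ in $k$, so $u$ also has type $\sigma-n=(n+\sigma)-2n$. Parseval's formula in \eqref{eq:inverse} gives $\wh f=u$, and Lemma \ref{l:symbols}a applies.

Now let $\sigma\ge n$. Since $3/2<n$, we already know that $f\in\cS_{n+3/2}$. So the functions
$$G_b(k,\tau)=\int_{\R^n}y_b\,f\bigl(k(y+i\tau)\bigr)\,dy$$
satisfy the estimates of $\cS_{1/2}$. The derivative of $(y,\tau)$ under $e^{isB}$, $B\in\Symm(n)$, is $(-B\tau,By)$. The first component contributes a total derivative in $y$ to \eqref{eq:R}. Hence
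$$X_{ab}F=\partial_aG_b+\partial_bG_a.$$
The classical identity behind Korn's inequality now gives
$$2\,\partial_a\partial_bG_c=\partial_aX_{bc}F+\partial_bX_{ac}F-\partial_cX_{ab}F.$$
The right side satisfies the estimates of $\cS_{\sigma+1}$. The function $G_c$ and all its derivatives tend to $0$ at infinity, and $\sigma>1$. Integrating twice along rays from infinity, we find that $G_c$ satisfies the estimates of $\cS_{\sigma-1}$.

For a real linear form $\ell$ on $V$, therefore,
$$\cR(\ell f)=\sum_b\ell(ke_b)G_b+\ell(ik\tau)F\in\cS_{\sigma-1}(\cAL).$$
This function is a solution. By induction and uniqueness, $\ell f\in\cS_{n+\sigma-1}$. As $\ell$ is arbitrary, $f\in\cS_{n+\sigma}$. \hfill$\square$

\subsection*{Proof of Corollary \ref{cor:support}}
Formula \eqref{eq:inverse} commutes with $K\ltimes V$. Convolve $f$ and $\cR f$ with a smooth density concentrated near the identity of this group. Then $\cR f$ becomes smooth and vanishes for $|\tau|>r+\varepsilon$. By Theorem \ref{th:decay}, $f$ becomes a Schwartz function. Every hyperplane is a union of parallel Lagrangian subspaces, so $f$ has zero integrals over the hyperplanes that miss the ball $|z|\le r+\varepsilon$. By Helgason's support theorem \cite[Theorem I.2.6]{Hel}, $f$ vanishes outside this ball. Now let the density tend to the delta function. \hfill$\square$

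\subsection*{Proof of Theorem \ref{th:chart}}
The function $F$ vanishes at infinity by dominated convergence. So we need only show that it is a solution on all of $\cAL$.

Let $\wh G(T,\eta)$ be the Fourier transform in $\tau$. The minors containing the last row and column say that $\wh G$ has zero derivative in the directions $ww'^t+w'w^t\in\Symm(n)$, where $w,w'$ have the form $\eta_ce_b-\eta_be_c$. For $\eta\ne0$ these directions span $\{B:B\eta=0\}$. Hence
$$\wh G(T,\eta)=u(i\eta-T\eta)\qquad\text{for }\eta\ne0,$$
where $u$ is a distribution on $V^\circ=\{\xi:\Im\xi\ne0\}$.

Let $\wh\psi\in C_c^\infty(V^\circ)$, and put $\psi*F=\int\psi(z)F_{-z}\,dz$. This function is bounded, and it corresponds in the same way to $\wh\psi u$. Let $\Gamma$ be the stabilizer of $i\R^n$ in the symplectic group. It preserves the chart and acts there by
$$G(T,\tau)\mapsto|\det a|\,G(aTa^t+B,a\tau),\qquad a\in\mathrm{GL}(n,\R),\ B\in\Symm(n).$$
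This action is continuous on $L^1_{loc}(\cAL)$. On $u$ it induces linear substitutions, which are transitive on $V^\circ$.

Average $\psi*F$ with a density $\gamma\in C_c^\infty(\Gamma)$. By transitivity, $\wh\psi u$ turns into a function in $C_c^\infty(V^\circ)$, which is $\wh f$ for some $f\in\cS(V)$. So the average equals $\cR f$ on the chart, and hence almost everywhere on $\cAL$. Letting $\gamma$ tend to the delta function, we see that $\psi*F$ is a solution on $\cAL$.

Finally take $\wh\psi_\varepsilon(\xi)=\chi(\varepsilon\xi)\bigl(1-\beta(\Im\xi/\varepsilon)\bigr)$, where $\beta$ is a cutoff on $\R^n$. The $L^1$-norms of $\psi_\varepsilon$ are bounded, so the functions $\psi_\varepsilon*F$ are uniformly bounded. For fixed $T$ and small $\varepsilon$, convolution with $\psi_\varepsilon$ acts on $G(T,\cdot)$ as the multiplier
$$\chi\bigl(\varepsilon(i\eta-T\eta)\bigr)-\beta(\eta/\varepsilon).$$
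The first term is an approximate identity. The second is an average over the scale $1/\varepsilon$, which tends to $0$ because $G(T,\cdot)$ does. By dominated convergence, $\psi_\varepsilon*F\to F$ in $\cD'(\cAL)$. \hfill$\square$

\section{Global solutions. Extraneous solutions}\label{s:global}

\subsection*{Plane waves}

\begin{lemma}\label{l:waves}
Let $h$ be smooth and $r>0$. There is $f\in\cS(V)$ with $\cP h=\cR f$ for $|\tau|\le r$. Consequently, $\cP h$ is a solution for every distribution $h$.
\end{lemma}

{\sc Proof.} Only the values of $h$ for $|s|\le r$ matter, so we may assume $h=0$ for $|s|\ge r+1$. There is a continuous rapidly decreasing function $\psi$ on $[1,\infty)$ with integral $1$ and all higher moments zero \cite[Chapter VI, \S3.2, Lemma 1]{St}. Take an even $\kappa_0\in C_c^\infty(\R)$ with integral $1$ that vanishes for $|s|\le2r+1$, and put
$$\kappa(s)=\int_1^\infty\kappa_0(s/t)\,\psi(t)\,\frac{dt}t.$$
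This is an even Schwartz function. It vanishes for $|s|\le2r+1$, and $1-\wh\kappa$ is flat at $0$.

Put $h'=h-\kappa*h$, with convolution in $s$. Then $h'=h$ for $|s|\le r$, and the Fourier transform $\wh{h'}(\omega,t)$ in $s$ is flat at $t=0$. So $\wh f(t\omega)=|t|^{1-n}\wh{h'}(\omega,t)$ defines $f\in\cS(V)$. By \eqref{eq:slice} and polar coordinates in $\eta$, $\cR f$ is a nonzero constant times $\cP h'$. The last claim follows by continuity. \hfill$\square$

\sm

For a function $Y$ on $\bS^{2n-1}$ of parity $(-1)^j$ put $\cP_jY=\cP\bigl(Y(\omega)s^j\bigr)$. This function is homogeneous of degree $j$ in $\tau$, and
\begin{equation}\label{eq:lower}
\nabla_v\cP_jY=j\,\cP_{j-1}\bigl((\omega\cdot v)Y\bigr).
\end{equation}
We norm homogeneous functions by $L^2(K\times\bS^{n-1})$.

\begin{lemma}\label{l:bound}
Let $j=0$ with $p,q$ even, or $j=1$ with $p+q$ odd. Then $\|\cP_jY\|\ge c(1+p+q)^{-N}\|Y\|$ for $Y\in H^{p,q}$, where $c>0$ and $N$ depend only on $n$.
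\end{lemma}

{\sc Proof.} By Schur's lemma it is enough to take $Y=\omega_1^p\,\ov\omega_n^{\,q}$. If $j=1$, let $b\in\{1,n\}$ be the index with the odd exponent; otherwise let $b=1$. Then $|\cP_jY(1,e_b)|$ is the mean over $\bS^{n-1}$ of the nonnegative polynomial $\theta_1^p\theta_n^q\theta_b^j$. Put $d=1+p+q$. The maximum of this polynomial is at least $d^{-1/2}\max|Y|$, as one sees at $\theta_1^2=p/(p+q)$, $\theta_n^2=q/(p+q)$ (the case $p=q=0$ is trivial). By Bernstein's inequality it exceeds half its maximum on a cap of radius $1/(2d)$. So
$$|\cP_jY(1,e_b)|\ge c\,d^{1/2-n}\max|Y|.$$
On the other hand, $\sup_k|\cP_jY(k,e_b)|\le\dim H^{p,q}\cdot\|\cP_jY\|$, and $\dim H^{p,q}$ grows polynomially. \hfill$\square$

\sm

It follows that $B=(\cP_1^*\cP_1)^{-1}\cP_1^*$ is a left inverse of $\cP_1$ that is continuous on smooth functions and on distributions, also in the presence of parameters. By \eqref{eq:lower}, $\cP_j$ is injective for all $j\ge1$.

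\subsection*{Homogeneous solutions}
Since dilations preserve solutions, the homogeneous terms of the Taylor series in $\tau$ of a smooth solution are solutions. In this subsection {\it degree $j$} means polynomial and homogeneous of degree $j$ in $\tau$.

\begin{lemma}\label{l:one}
The solutions of degree $j$ and signature $\mu$ form either zero or an irreducible $K$-module. If $j\ge1$ and $\mu=(p,0,\dots,0,-q)$ is admissible, this module is $\cP_jH^{p,q}$ for $p+q\equiv j\pmod 2$, and zero otherwise. If $j=0$, all $\mu_a$ must be even, and for admissible $\mu$ the module is $\cP_0H^{p,q}$.
\end{lemma}

{\sc Proof.} Write $\rho=\rho_\mu$. These solutions are spanned by the functions \eqref{eq:Q}, where $\lambda$ is arbitrary and $Q$ ranges in a certain space. We must show that this space has dimension at most $1$.

Let $\lambda$ be the coefficient of the highest weight vector. Thus $\lambda\rho(E_{ba})=0$ for $b>a$, and $\lambda\rho(E_{aa})=\mu_a\lambda$. The Lie algebra $\mathfrak{gl}(n,\C)$ is the sum of the lower triangular matrices and $\mathfrak o(n,\C)$. Hence the scalar polynomial
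$$\psi(\tau)=\lambda(Q(\tau))=\sum_{|\alpha|=j}\psi_\alpha\,\tau^\alpha/\alpha!$$
determines $Q$. Equivariance under diagonal sign matrices shows that only $\alpha\equiv\mu\pmod2$ occur.

For $a<b$ the equation $J^{ab}_{ab}F=0$ reads
\begin{equation}\label{eq:JQ}
\rho(E_{aa})\partial_b^2Q+\rho(E_{bb})\partial_a^2Q-\rho(E_{ab}+E_{ba})\partial_a\partial_bQ=0.
\end{equation}
We have $\lambda\rho(E_{ab}+E_{ba})=\lambda\rho(E_{ab}-E_{ba})$, and equivariance gives $\rho(E_{ab}-E_{ba})Q=(\tau_b\partial_a-\tau_a\partial_b)Q$. Applying $\lambda$ to \eqref{eq:JQ} and comparing coefficients, we obtain
$$(\mu_a+\alpha_a+1)\,\psi_{\alpha+2e_b}+(\mu_b-\alpha_b-1)\,\psi_{\alpha+2e_a}=0,\qquad|\alpha|=j-2.$$
For $\alpha\equiv\mu\pmod 2$ both factors are odd, hence nonzero. Any two exponents of degree $j$ in this parity class are joined by a chain of such relations. So one coefficient determines $\psi$.

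The parity conditions in the lemma follow from $\alpha\equiv\mu$. Under these conditions $\cP_jH^{p,q}$ is nonzero and consists of solutions, which gives the remaining claims. \hfill$\square$

\begin{lemma}\label{l:signatures}
If $n\ge3$, a nonzero solution of degree $j$ and signature $\mu$ exists only for admissible $\mu$.
\end{lemma}

{\sc Proof.} Let $j=0$, so that all $\mu_a$ are even. Let $d_a(S)$ be the ratio of the leading principal minors of $S$ of orders $a$ and $a-1$. Near $1$, write $k$ as a lower triangular matrix times a complex orthogonal one. This shows that the solution \eqref{eq:Q}, with $\lambda$ as in the previous proof, is a nonzero multiple of $F=\prod_ad_a(kk^t)^{\mu_a/2}$. Put $X=iT=(x_{ab})$. By \eqref{eq:flat},
$$F^{[1]}=\det(1-X^2)^{-1/2}\prod_ad_a(S)^{\mu_a/2},\qquad S=\frac{1+X}{1-X}=1+2X+2X^2+2X^3+\cdots$$

We evaluate at $X=0$ the principal minor of \eqref{eq:matrix} with indices $1<b<n$. Only $X$ supported in these rows and columns is involved, so we may compute as if $n=3$. We discard the monomials that divide no term of the determinant of $X$, and put $x=x_{12}x_{13}x_{23}$. From $d_1=S_{11}$, $d_3^{-1}=(S^{-1})_{33}$ and $\log\det S=2\tr X+\frac23\tr X^3+\cdots$ we get
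\begin{align*}
\tfrac12\log d_1&\equiv x_{11}+x_{12}^2+x_{13}^2+2x,\\
\tfrac12\log d_2&\equiv x_{22}-x_{12}^2+x_{23}^2-2x,\\
\tfrac12\log d_3&\equiv x_{33}-x_{13}^2-x_{23}^2+2x.
\end{align*}
Therefore
$$\log F^{[1]}\equiv\sum_a\mu_ax_{aa}+\sum_{a<c}(\mu_a-\mu_c+1)x_{ac}^2+2(\mu_1-\mu_2+\mu_3)x.$$
The minor, taken in the variables $X$, has the value
\begin{multline*}
8\mu_1\mu_2\mu_3+4(\mu_1-\mu_2+\mu_3)-4\mu_1(\mu_2-\mu_3+1)-4\mu_2(\mu_1-\mu_3+1)\\
-4\mu_3(\mu_1-\mu_2+1)=8(\mu_1+1)\,\mu_2\,(\mu_3-1).
\end{multline*}
In the original indices, $(\mu_1+1)\mu_b(\mu_n-1)=0$. The outer factors are odd, so $\mu_b=0$ for $1<b<n$.

Now let $j$ be arbitrary. The operators $\sum_bk_{ab}\partial_b$ and $\sum_b\ov k_{ab}\partial_b$ are complex linear combinations of the $\nabla_v$, so they preserve solutions. Since $k$ is invertible, some product of $j$ operators of the first kind takes our solution to a nonzero solution of degree $0$. The signatures $\nu$ of the result are admissible and occur in $W_\mu\otimes(\C^n)^{\otimes j}$. Hence $\mu_2\le\nu_2=0$. The operators of the second kind give $\mu_{n-1}\ge0$ in the same way. As $n\ge3$, we get $\mu_2=\dots=\mu_{n-1}=0$. \hfill$\square$

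\subsection*{Extraneous solutions}
Let $n=2$, $\mu_1\mu_2>0$ and $m=\mu_1-\mu_2$. Equation \eqref{eq:JQ} is a square system $J(\partial)Q=0$ with constant coefficients, where
$$J(\eta)=\rho_\mu(|\eta|^2-\eta\eta^t)$$
and $\rho_\mu$ is the action of the Lie algebra. The matrix $|\eta|^2-\eta\eta^t$ is conjugate to $|\eta|^2E_{11}$. So
$$\det J(\eta)=|\eta|^{2(m+1)}\prod_{l=\mu_2}^{\mu_1}l,$$
and the product is not zero. By Cramer's rule,
\begin{equation}\label{eq:poly}
\Delta^{m+1}\Pi_\mu F=0\qquad\text{for every solution }F,
\end{equation}
where $\Delta=\partial_1^2+\partial_2^2$. In particular $Q$ is real analytic. Each Taylor term of $Q$ is a sum $\sum_{l\le m}|\tau|^{2l}Q_l$ with harmonic equivariant $Q_l$. The weights of $\mathrm{SO}(2)$ in $W_\mu$ are $m,m-2,\dots,-m$, so $\deg Q_l\le m$. Hence $Q$ is a polynomial.

Let $U_j$ be the space of equivariant polynomial maps $\R^2\to W_\mu$ of degree $j$. The Laplacian maps $U_j$ onto $U_{j-2}$. So does $J(\partial)$, since its product with the adjugate matrix is a nonzero multiple of $\Delta^{m+1}$. The kernels of these two maps therefore have the same dimension. This dimension is the multiplicity in $W_\mu$ of the $\O(2)$-module of harmonic polynomials of degree $j$. For $j\ge1$ it is $1$ if $j$ is a weight of $\mathrm{SO}(2)$, and $0$ otherwise. For $j=0$ it is $1$ if $\mu_1,\mu_2$ are even, and $0$ otherwise.

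Together with Lemma \ref{l:basic}c, this proves the list in Theorem \ref{th:extraneous}. The direct sum in that theorem is obtained by splitting the series $\sum\Pi_\mu F$ and applying Theorem \ref{th:global}, whose proof we now complete.

\subsection*{Translations}

\begin{lemma}\label{l:translate}
Let $F$ be smooth and satisfy condition {\rm(a)} of Theorem {\rm\ref{th:global}}. Then for every $z\in V$ the Taylor terms $F_{z,j}$ of $F_z$ contain only admissible signatures.
\end{lemma}

{\sc Proof.} For $n\ge3$ this is Lemma \ref{l:signatures}. Let $n=2$ and $\mu_1\mu_2>0$. The operator $\Delta$ is the sum of $\nabla_v^2$ over an orthonormal basis of $V$. So by \eqref{eq:poly} the function $z\mapsto(\Pi_\mu F_z)(k,\tau)$ is polyharmonic, hence real analytic. It is enough to show that all its derivatives vanish at $z=0$.

The value at $z=0$ is zero by assumption. A derivative of order $l\ge1$ is $\Pi_\mu\nabla_{v_1}\cdots\nabla_{v_l}F$. This is a polynomial in $\tau$, and its term of degree $j$ is $\Pi_\mu\nabla_{v_1}\cdots\nabla_{v_l}F_{0,j+l}$. By Lemma \ref{l:one}, each component of $F_{0,j+l}$ lies in the image of $\cP_{j+l}$. By \eqref{eq:lower} its derivatives lie in the image of $\cP_j$, which contains only admissible signatures. So this term is zero. \hfill$\square$

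\subsection*{End of the proof of Theorem \ref{th:global}}
(a)$\Rightarrow$(b). The linear term
$$F_{z,1}(k,\tau)=\sum_b\tau_b\,(\partial_bF)(k,\Im k^{-1}z)$$
makes sense as a distribution in $(z,k)$ and depends continuously on $F\in\cD'(\cAL)$. Put $Y(z,\cdot)=BF_{z,1}$. This is a distribution on $V\times\bS^{2n-1}$, odd in $\omega$, and it is smooth if $F$ is. We claim that
\begin{equation}\label{eq:claim}
F_{z,1}=\cP_1Y(z,\cdot),\qquad(\omega\cdot v')\,\nabla_vY=(\omega\cdot v)\,\nabla_{v'}Y\quad(v,v'\in V),
\end{equation}
where $\nabla$ acts in $z$.

Regularization preserves (a), so it is enough to prove \eqref{eq:claim} for smooth $F$. By Lemmas \ref{l:translate} and \ref{l:one}, each component $\Pi_\mu F_{z,1}$ lies in the image of $\cP_1$. This gives the first identity. Next, $\nabla_vY(z,\cdot)=B\nabla_v(F_{z,2})$. Each component of $F_{z,2}$ has the form $\cP_2Y_\mu$, and $B\nabla_v\cP_2Y_\mu=2(\omega\cdot v)Y_\mu$ by \eqref{eq:lower}. So the second identity holds for each component, and hence for the sum.

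The vector fields $(\omega\cdot v')\nabla_v-(\omega\cdot v)\nabla_{v'}$ span the tangent spaces to the fibers of the submersion $(z,\omega)\mapsto(\omega,\omega\cdot z)$. These fibers are connected. Hence $Y(z,\omega)=h_1(\omega,\omega\cdot z)$, where $h_1(-\omega,-s)=-h_1(\omega,s)$. Choose $h$ with $\partial_sh=h_1$, and symmetrize it so that $h(-\omega,-s)=h(\omega,s)$. Then
$$(\cP h)_{z,1}=\cP_1Y(z,\cdot)=F_{z,1},$$
so $F-\cP h$ does not depend on $\tau$.

This difference is a solution of degree $0$. Its signatures are admissible, by Lemma \ref{l:signatures} if $n\ge3$ and by assumption if $n=2$. By Lemmas \ref{l:one} and \ref{l:bound} it equals $\cP_0Y_0$ for a distribution $Y_0$ on the sphere. Thus $F=\cP(h+Y_0)$. If $F$ is smooth, so are $h$ and $Y_0$.

(b)$\Rightarrow$(c). For smooth $h$ this is Lemma \ref{l:waves}. In general, multiply $h$ by an even cutoff in $s$ that equals $1$ for $|s|\le r$. This does not change $\cP h$ for $|\tau|<r$. Now $h(\omega,ts)\to0$ in $\cD'$ as $t\to\infty$, so the solution $\cP h$ vanishes at infinity. Apply Theorem \ref{th:image}.

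(c)$\Rightarrow$(d). Every $\cR f$ lies in the closure of $\cR\,C_c^\infty(V)$, and by (c) $F$ is a limit of such transforms.

(d)$\Rightarrow$(a). The space of solutions is closed. Functions on $V$ contain only admissible signatures, and $\cR$ commutes with $K$. \hfill$\square$

\sm

{\sc Remark.} The solutions of signatures $(2\alpha,0,\dots,0,-2\gamma)$ in \cite[Proposition 6.4]{MMN} are the spaces $\cP_0H^{2\alpha,2\gamma}$. They are not Radon transforms, but each of them agrees on any bounded set with the transform of a Schwartz function.

\end{document}
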